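# A short proof of C^{1,1} regularity in the two membranes problem for Pucci operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caffarelli, Duque and Vivas proved that solutions of the two membranes problem for the Pucci extremal operators are $C^{1,1}$. Their proof uses $W^{2,p}$ theory and the optimal regularity theorem for unconstrained free boundary problems. We give a short direct proof. The contact set is handled by mollification and the mean value inequality for superharmonic functions. The only nonlinear estimates used are the Harnack and Schauder estimates, in balls where the membranes do not touch. The same argument determines exactly which pairs of a convex and a concave operator give $C^{1,1}$ regularity.

## 1. Introduction

Fix $n\ge1$, $0<\lambda<\Lambda$ and $\gamma\in(0,1)$. For a symmetric matrix $X$, let $|X|$ be the sum of the absolute values of its eigenvalues. This is a norm. The Pucci operators $\mathcal M^+(X)$ and $\mathcal M^-(X)$ are the supremum and the infimum of $\operatorname{tr}(AX)$ over symmetric $A$ with $\lambda I\le A\le\Lambda I$. Equivalently,

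$$
\mathcal M^\pm(X)=a\operatorname{tr}X\pm b\,|X|,\qquad a=\frac{\Lambda+\lambda}{2},\quad b=\frac{\Lambda-\lambda}{2}>0. \tag{1}
$$

An operator $F$ is *uniformly elliptic* if $\mathcal M^-(X-Y)\le F(X)-F(Y)\le\mathcal M^+(X-Y)$ for all $X,Y$. We always assume $F(0)=0$.

Given two such operators $F,G$ and functions $f,g\in C^\gamma(B_1)$, a solution of the *two membranes problem* is a pair of bounded continuous functions $u\ge v$ on $B_1$ such that, in the viscosity sense,

$$
\begin{aligned}
F(D^2u)&\le f, &\quad G(D^2v)&\ge g &&\text{in } B_1,\\
F(D^2u)&= f, &\quad G(D^2v)&= g &&\text{in } \Omega:=\{u>v\}.
\end{aligned}\tag{2}
$$

Points where $u=v$ are *contact points*. Put

$$
N=\|u\|_{L^\infty(B_1)}+\|v\|_{L^\infty(B_1)}+\|f\|_{C^\gamma(B_1)}+\|g\|_{C^\gamma(B_1)} .
$$

**Theorem 1** (Caffarelli–Duque–Vivas [CDV, Theorem 1.1]). *Let $(u,v)$ solve (2) with $F=\mathcal M^+$ and $G=\mathcal M^-$. Then $u,v\in C^{1,1}(B_{1/4})$ and*

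$$
\|D^2u\|_{L^\infty(B_{1/4})}+\|D^2v\|_{L^\infty(B_{1/4})}\le C(n,\lambda,\Lambda,\gamma)\,N .
$$

The paper [CDV] also assumes $f\ge g$ and Hölder boundary values with $u>v$ on $\partial B_1$. We do not need these assumptions.

### Previous work

When both membranes obey the same divergence form operator, $C^{1,1}$ regularity is due to Silvestre [S]; see Wang and Zhou [WZ] for several membranes. Different operators were studied by Caffarelli, De Silva and Savin [CDS].

The only proof of Theorem 1 that I know of is the original one, which has three parts.

1. Caffarelli's $W^{2,p}$ estimate gives $u,v\in W^{2,p}_{\rm loc}$, so that (2) holds almost everywhere.
2. The gap between $\mathcal M^+$ and $\mathcal M^-$ bounds $D^2u$ and $D^2v$ at almost every contact point.
3. A theorem of Indrei and Minne [IM, Theorem 2.1] says that a $W^{2,n}$ function which solves a convex equation in an open set, and has bounded Hessian almost everywhere outside it, is $C^{1,1}$.

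Most of the difficulty lies in the third part, which extends work of Figalli and Shahgholian [FS] and of Andersson, Lindgren and Shahgholian [ALS]. Its proof approximates the solution by quadratic polynomials at all dyadic scales, using the BMO estimates of Caffarelli and Huang [CH]. It then uses ABP and $W^{2,2n}$ estimates to show that the density of the contact set decays geometrically while these polynomials are large. It ends with a pointwise $C^{2,\alpha}$ estimate for right-hand sides that decay in $L^n$. The more recent boundary version [AMP] follows the same scheme.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. We use the gap between the two operators, as [CDV] does, but we apply it to *mollifications* of $u$ and $v$. This bounds their Hessians at every scale in a full neighbourhood of each contact point. The free boundary theorem of [FS, IM] is then unnecessary. So are $W^{2,p}$ and BMO estimates, almost everywhere second differentiability, and iteration over scales.

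Section 3 is not needed for Theorem 1. It shows that the same proof works for convex $F$ and concave $G$ whenever $\{X:F(X)\le0\le G(X)\}$ is bounded, and that $C^{1,1}$ regularity fails otherwise. To my knowledge this characterization is new.

Two other ideas are classical. Averaging solutions of convex or concave equations is standard in Evans–Krylov theory [CC, Chapter 6]. Applying the Harnack and Schauder estimates in the largest ball that misses the contact set is the usual last step for the obstacle problem [C].

### Results quoted

Besides elementary facts about superharmonic functions, we use two textbook estimates for a single equation with no obstacle. Let $F$ be convex and uniformly elliptic, let $f\in C^\gamma(B_r(x))$ with $r\le1$, and let $h$ be a bounded viscosity solution of $F(D^2h)=f$ in $B_r(x)$. The constants below depend only on $n,\lambda,\Lambda,\gamma$.

**(H) Harnack inequality** (Krylov–Safonov; [CC, Theorem 4.3]). If $h\ge0$ in $B_r(x)$, then

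$$
\sup_{B_{r/2}(x)}h\le C\Big(\inf_{B_{r/2}(x)}h+r^2\|f\|_{L^\infty(B_r(x))}\Big).
$$

**(S) Schauder estimate** (Evans, Krylov, Caffarelli; [CC, Theorems 6.6 and 8.1]). The function $h$ is $C^2$ in $B_r(x)$, and

$$
|D^2h(x)|\le C\big(r^{-2}\|h\|_{L^\infty(B_r(x))}+\|f\|_{C^\gamma(B_r(x))}\big).
$$

The original proof also depends on both. The bound in (S) cannot be avoided, since it is the case of Theorem 1 in which the membranes never touch. The inequality (H) is itself an ingredient in the proof of (S).

## 2. Proof of Theorem 1

By homogeneity we may assume $N\le1$. The letter $C$ denotes constants depending only on $n,\lambda,\Lambda,\gamma$. The problem is invariant under $(u,v,f,g)\mapsto(-v,-u,-g,-f)$, so it suffices to estimate $u$.

Fix a radial function $\rho\in C_c^\infty(B_{1/2})$ with $\rho\ge0$ and $\int\rho=1$, and write

$$
\varphi_r(x)=r^{-n}\int\rho\Big(\frac{x-y}{r}\Big)\varphi(y)\,dy .
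$$

### Step 1. Averaging

Fix a constant matrix $A$ with $\lambda I\le A\le\Lambda I$. Then $\operatorname{tr}(AD^2u)\le1$ in $B_1$ in the viscosity sense. In other words,

$$
U(y)=u(A^{1/2}y)-\frac{|y|^2}{2n}
$$

is a viscosity supersolution of Laplace's equation.

Such a function is superharmonic in the classical sense. Indeed, let $H$ be harmonic in a ball $B_s(y_0)$ compactly contained in the domain of $U$, with $H=U$ on its boundary. If $U<H$ somewhere, then for small $\varepsilon>0$ a vertical translate of $H+\varepsilon|y-y_0|^2$ touches $U$ from below at an interior point. This is impossible, because its Laplacian is positive.

Hence $\operatorname{tr}(AD^2u)\le1$ holds in distributions, and so $\operatorname{tr}(AD^2u_r)\le 1$. Taking the supremum over $A$, and arguing in the same way for $-v$, we get

$$
\mathcal M^+(D^2u_r)\le1,\qquad \mathcal M^-(D^2v_r)\ge-1\qquad\text{in }B_{1-r}. \tag{3}
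$$

For $A=\lambda I$, the mean value inequality for superharmonic functions gives

$$
\operatorname*{avg}_{\partial B_s(x)}u\le u(x)+Cs^2,\qquad \operatorname*{avg}_{\partial B_s(x)}v\ge v(x)-Cs^2\qquad\text{if }|x|+s<1. \tag{4}
$$

Since $\rho$ is radial, it follows that

$$
u_r\le u+Cr^2\qquad\text{in }B_{1-r}. \tag{5}
$$

### Step 2. The estimate near a contact point

*If $z$ is a contact point and $|z|+3r<1$, then*

$$
|D^2u_r|\le C\qquad\text{in }B_{2r}(z). \tag{6}
$$

Let $w=u-v$. Since $w(z)=0$, (4) shows that the average of $w$ over $\partial B_s(z)$ is at most $Cs^2$ for $s\le3r$. Since $w\ge0$, this gives $\|w\|_{L^1(B_{3r}(z))}\le Cr^{n+2}$. Differentiating the kernel twice, we obtain

$$
|D^2w_r|\le Cr^{-n-2}\|w\|_{L^1(B_{3r}(z))}\le C\qquad\text{in }B_{2r}(z). \tag{7}
$$

Now (1), (3) and (7) give, in $B_{2r}(z)$,

$$
b\big(|D^2u_r|+|D^2v_r|\big)=\mathcal M^+(D^2u_r)-\mathcal M^-(D^2v_r)-a\,\Delta w_r\le C .
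$$

Since $b>0$, this proves (6).

### Step 3. The estimate in $\Omega$

By (S), $u\in C^2(\Omega)$. We claim that

$$
|D^2u(x)|\le C\qquad\text{for all }x\in\Omega\cap B_{1/2}. \tag{8}
$$

If $B_{1/8}(x)\subset\Omega$, this follows directly from (S). Otherwise, let $z$ be a contact point nearest to $x$, and put $r=|x-z|\in(0,1/8)$. Then $|z|+3r<1$ and $B_r(x)\subset\Omega\cap B_{2r}(z)$.

Let $\ell$ be the affine function tangent to $u_r$ at $x$. By (5), (6) and Taylor's formula,

$$
u\ge u_r-Cr^2\ge\ell-C_1r^2\qquad\text{in }B_r(x),
$$

with $C_1=C_1(n,\lambda,\Lambda)$. Thus $h=u-\ell+C_1r^2$ is a nonnegative solution of $\mathcal M^+(D^2h)=f$ in $B_r(x)$.

Since $\rho$ is even, $\ell_r(x)=\ell(x)=u_r(x)$, so $h_r(x)=C_1r^2$. But $h_r(x)$ is a weighted average of $h$ over $B_{r/2}(x)$, and therefore

$$
\inf_{B_{r/2}(x)}h\le C_1r^2 .
$$

By (H), $0\le h\le Cr^2$ in $B_{r/2}(x)$. Applying (S) in this ball gives $|D^2u(x)|=|D^2h(x)|\le C$, which is (8).

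### Step 4. Conclusion

Let $x\in B_{1/4}$ and $0<r<1/8$. If $B_r(x)$ contains a contact point $z$, then $|z|+3r<1$, and (6) gives $|D^2u_r(x)|\le C$. If it does not, then $B_r(x)\subset\Omega\cap B_{1/2}$, and (8) gives $|D^2u_r(x)|=|(D^2u)_r(x)|\le C$.

So $|D^2u_r|\le C$ in $B_{1/4}$ for every $r<1/8$. Since $u_r\to u$ uniformly on $B_{1/4}$ as $r\to0$, we conclude that $u\in C^{1,1}(B_{1/4})$ and $\|D^2u\|_{L^\infty(B_{1/4})}\le C$. ∎

## 3. Other pairs of operators

**Theorem 2.** *Let $F$ be convex and $G$ concave, both uniformly elliptic, and let*

$$
Z=\{X: F(X)\le0\le G(X)\}.
$$

*(a) If $Z$ is bounded, every solution of (2) is $C^{1,1}$ in $B_{1/4}$. The Hessian bound depends only on $F$, $G$, $\gamma$ and an upper bound for $N$.*

*(b) If $Z$ is unbounded, there are Lipschitz functions $f\ge g$ and a solution of (2), with $u>v$ on $\partial B_1$, such that neither $u$ nor $v$ is $C^{1,1}$ near $0$.*

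For the Pucci operators, $Z=\{0\}$ by (1). For $F=G=\operatorname{tr}$ and $n\ge2$, the set $Z$ is unbounded. So the hypothesis $\lambda<\Lambda$ in Theorem 1 cannot be dropped.

*Proof of (a).* Constants may now depend on $F,G,\gamma$ and the bound for $N$. The class of pairs $(F,G)$ considered is invariant under the symmetry $(u,v)\mapsto(-v,-u)$, so again it suffices to estimate $u$.

The convex function $\Phi=\max\{F,-G\}$ has the nonempty bounded sublevel set $\{\Phi\le0\}=Z$. Hence all its sublevel sets are bounded, and it attains its minimum at some $X_*$. The subdifferential of a maximum of two finite convex functions lies in the convex hull of their subdifferentials. Therefore

$$
tA=(1-t)B\quad\text{for some } t\in[0,1],\quad A\in\partial F(X_*),\quad -B\in\partial(-G)(X_*).
$$

By ellipticity, $A$ and $B$ lie between $\lambda I$ and $\Lambda I$. So $B$ is a positive multiple of $A$. The subgradient inequalities give $\operatorname{tr}(AX)\le F(X)+C$ and $\operatorname{tr}(BX)\ge G(X)-C$ for all $X$. Thus, in the viscosity sense,

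$$
\operatorname{tr}(AD^2u)\le C,\qquad \operatorname{tr}(AD^2v)\ge-C .
$$

For $x_0\in B_{1/4}$, substitute $x=x_0+(4\Lambda)^{-1/2}A^{1/2}y$ with $y\in B_1$. This preserves the hypotheses, with new operators and ellipticity constants that do not depend on $x_0$. The images of $B_{1/4}$ under these maps cover $B_{1/4}$. We may therefore assume $\Delta u\le C$ and $\Delta v\ge-C$. Then (4), (5) and (7) hold with the same proofs.

Next, $F$ is a supremum, and $G$ an infimum, of affine functions $X\mapsto\operatorname{tr}(A'X)+c$ with $A'$ positive definite. Applying the argument of Step 1 to each of these gives

$$
F(D^2u_r)\le N,\qquad G(D^2v_r)\ge-N .
$$

Let $z$ and $r$ be as in Step 2. Since $G$ is Lipschitz, (7) yields $G(D^2u_r)\ge-C$ in $B_{2r}(z)$. So $\Phi(D^2u_r)\le C$ there, and (6) follows because the sublevel sets of $\Phi$ are bounded. Steps 3 and 4 now apply with $F$ in place of $\mathcal M^+$. ∎

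*Proof of (b).* We use the familiar example of a quadratic form times a logarithm. The set $Z$ is closed, convex and unbounded, and it contains $0$. So it contains a ray $\{tX_0:t\ge0\}$ with $X_0\ne0$. By ellipticity, $X_0$ has eigenvalues of both signs.

Choose $\chi\in C_c^\infty(B_{1/2})$ equal to $1$ near $0$, and put

$$
q(x)=\tfrac12\,\chi(x)\,(X_0x\cdot x)\log\frac1{|x|},\qquad q(0)=0 .
$$

Near the origin, $D^2q=\log(1/|x|)\,X_0+O(1)$. Thus $D^2q$ is unbounded. On the other hand, $F$ and $G$ are Lipschitz, so for some $K>0$ we have $F(D^2q)\le K$ and $G(D^2q)\ge-K$ in $B_1\setminus\{0\}$.

No $C^2$ function touches $q$ at $0$ from above or from below. Indeed, the centred second difference quotients of $q$ at $0$ tend to $+\infty$ in one direction and to $-\infty$ in another. So the two inequalities hold in the viscosity sense in all of $B_1$.

Choose $\eta\in C_c^\infty(B_{1/2})$ with $\eta\ge0$ and $\eta=1$ on the support of $\chi$. Let $\psi=(|x|^2-\tfrac14)_+^3$, which is convex and $C^{2,1}$. Set

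$$
u=q+\psi,\qquad v=q-\psi,\qquad f=K\eta+F(D^2\psi),\qquad g=-K\eta+G(-D^2\psi).
$$

Then $f$ and $g$ are Lipschitz, $f\ge0\ge g$, and $u>v$ exactly where $|x|>1/2$. In $B_{1/2}$ we have $\psi=0$, and the inequalities in (2) hold by the choice of $K$ and $\eta$. Near each point with $|x|\ge1/2$ we have $q=\eta=0$, so both equations hold there. Thus $(u,v)$ solves (2), and $u=v=q$ near $0$. ∎

## References

[ALS] J. Andersson, E. Lindgren, H. Shahgholian, *Optimal regularity for the no-sign obstacle problem*, Comm. Pure Appl. Math. 66 (2013). arXiv:1105.0717.

[AMP] D. J. Araújo, A. Minne, E. A. Pimentel, *Fully nonlinear free boundary problems: optimal boundary regularity beyond convexity*, arXiv:2412.17079.

[C] L. Caffarelli, *The obstacle problem revisited*, J. Fourier Anal. Appl. 4 (1998), 383–402.

[CC] L. Caffarelli, X. Cabré, *Fully Nonlinear Elliptic Equations*, AMS Colloquium Publications 43, 1995.

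[CDS] L. Caffarelli, D. De Silva, O. Savin, *The two membranes problem for different operators*, Ann. Inst. H. Poincaré Anal. Non Linéaire 34 (2017), 899–932.

[CDV] L. Caffarelli, L. Duque, H. Vivas, *The two membranes problem for fully nonlinear operators*, Discrete Contin. Dyn. Syst. 38 (2018). arXiv:1708.09420.

[CH] L. Caffarelli, Q. Huang, *Estimates in the generalized Campanato–John–Nirenberg spaces for fully nonlinear elliptic equations*, Duke Math. J. 118 (2003), 1–17.

[FS] A. Figalli, H. Shahgholian, *A general class of free boundary problems for fully nonlinear elliptic equations*, Arch. Ration. Mech. Anal. 213 (2014). arXiv:1212.5809.

[IM] E. Indrei, A. Minne, *Regularity of solutions to fully nonlinear elliptic and parabolic free boundary problems*, Ann. Inst. H. Poincaré Anal. Non Linéaire 33 (2016). arXiv:1403.4300.

[S] L. Silvestre, *The two membranes problem*, Comm. Partial Differential Equations 30 (2005), 245–257.

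[WZ] Z. Wang, X. Zhou, *Improved $C^{1,1}$ regularity for multiple membranes problem*, arXiv:2308.00172.
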